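# Martin-Löf reducibility on the K-trivial sets is arithmetical and dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $B\le_{ML}A$ if every Martin-Löf random set that computes $A$ also computes $B$. We characterise this relation on the $K$-trivial sets without quantifying over oracles, show that it is $\Sigma^0_4$-complete, and prove that its degrees are dense. We also show that the greatest degree is join-irreducible and contains a Turing minimal pair. This answers questions of Greenberg, Miller, Nies and Turetsky, and of Nies.

## 1. Introduction

Throughout, *random* means Martin-Löf random. Bienvenu, Day, Greenberg, Kučera, Miller, Nies and Turetsky [1] showed that some incomplete random set computes every $K$-trivial set. The proof has two parts. First, computing all $K$-trivials is equivalent to failing a certain kind of test [2]. Second, one builds a random set that fails such a test while the Lebesgue densities of other effective classes are controlled, with summable losses [3].

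We apply this idea to ML-reducibility, which was introduced in [2]. Let $R(A)$ be the class of random sets computing $A$, so that $B\le_{ML}A$ means $R(A)\subseteq R(B)$.

### Previous results

There is a greatest $K$-trivial ML-degree, whose members are called *smart* [2]. Greenberg, Miller and Nies [4] found a dense chain of ideals of $K$-trivials.

Greenberg, Miller, Nies and Turetsky [5] proved that every $K$-trivial ML-degree contains a c.e. set and is described by a cost function. They showed that every countable partial order embeds in these degrees, and that every nonzero degree bounds two incomparable ones. They also determined the $K$-trivials computed by fragments of Chaitin's $\Omega$.

The following questions about $K$-trivials remained open.

1. Is $\le_{ML}$ arithmetical? Is smartness arithmetical? ([5, §1]; [10, Open Question 8].) The known upper bound was $\Pi^1_1$, and the known bound on a witness to $B\not\le_{ML}A$ was Kleene's $\mathcal O$ [10].
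2. Are the ML-degrees dense? ([5, §1].)
3. Can a smart set be cappable? Is there a Turing minimal pair of smart sets? ([10, Open Question 9].)

### New results

We answer all of these affirmatively. Let $\lambda$ be the uniform measure on $2^{\mathbb N}$, and let $f\le^\times g$ mean $f=O(g)$. Let $\Upsilon^{0^e1Y}=\Phi_e^Y$ be the universal functional, with outputs regarded as finite or infinite binary strings. Fix computable rationals $0=\Omega_0<\Omega_1<\cdots$ converging to $\Omega$. Put
$$M(\sigma)=\lambda\{Y:\Upsilon^Y\text{ extends }\sigma\},\qquad \tau(n)=\Omega-\Omega_n .$$

**Theorem A.** *Let $A$ and $B$ be $K$-trivial. Then $B\le_{ML}A$ if and only if there is a computable array of rationals $\mu_m(t)\ge0$ such that*
$$\sum_t\mu_m(t)\le^\times M(B{\restriction}m)\qquad\text{and}\qquad \forall m\,\exists n\ \sum_{t\ge n}\mu_m(t)\ge M(A{\restriction}n).$$
*Moreover, if $A$ is noncomputable, there is a $\Delta^0_2$ random set $X_A$ such that the $K$-trivials computable from $X_A$ are exactly those ML-reducible to $A$.*

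**Theorem B.** *The following sets are $\Sigma^0_4$-complete:*
$$\{(i,j):W_i,W_j\text{ are }K\text{-trivial and }W_i\le_{ML}W_j\},\qquad \{i:W_i\text{ is a smart }K\text{-trivial}\}.$$

**Theorem C.** *If $B<_{ML}A$ are $K$-trivial, there is a c.e. $K$-trivial $C$ with $B<_{ML}C<_{ML}A$.*

**Theorem D.**

1. *A $K$-trivial $A$ is smart if and only if $\liminf_n M(A{\restriction}n)/\tau(n)<\infty$.*
2. *If $A,B$ are $K$-trivial and $A\oplus B$ is smart, then $A$ or $B$ is smart.*
3. *There are two smart c.e. $K$-trivials that form a minimal pair in the Turing degrees.*

The main step is Theorem 8. For each bound $c$ on the size of tests, it uses density control to build a random set that fails a $c$-bounded test and is otherwise as random as possible.

### Results used

We use basic facts from [8], including the coding theorem, Solovay tests, and the fact that $M(A{\restriction}n)\to0$ exactly when $A$ is noncomputable.

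A *cost function* $c(n,s)\ge0$ is computable, nonincreasing in $n$ and nondecreasing in $s$, and its limit $c(n)=\lim_s c(n,s)$ tends to $0$. An enumeration *obeys* $c$ if $\sum_s c(x_s,s)<\infty$, where $x_s$ is the least number enumerated at stage $s$, if there is one. A *$c$-test* is a decreasing sequence of uniformly c.e. open sets $V_n$ with $\lambda(V_n)\le^\times c(n)$. A set *fails* the test if it lies in $\bigcap_nV_n$.

We also use the following results.

* **(K1)** Every $K$-trivial set is low for $K$, is low for randomness, and is computable from a c.e. $K$-trivial set [7].
* **(K2)** A set with an enumeration obeying $\Omega_s-\Omega_n$ is $K$-trivial [9, Theorem 4.3].
* **(K3)** A set with an enumeration obeying $c$ is computable from every random set that fails a $c$-test [2, Proposition 4.2].

## 2. Gauges and budgets

A *gauge* is a nonincreasing sequence $c(n)$ of uniformly left-c.e. reals with $c(n)\to0$ and $\tau\le^\times c$. Let $F(c)$ be the class of random sets that fail some $c$-test. If $c\le^\times d$, then $F(c)\subseteq F(d)$. Intersecting tests shows that
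$$F(\min(c,d))=F(c)\cap F(d).$$

A *budget* is a computable sequence of rationals $\mu(t)\ge0$ with finite sum. Write
$$\mu[k,n)=\sum_{k\le t<n}\mu(t),\qquad \mu[n]=\sum_{t\ge n}\mu(t),\qquad \|\mu\|=\mu[0].$$
We say that $\mu$ *catches* $c$ if $\mu[n]\ge c(n)$ for some $n$.

**Definition.** For gauges $c,d$, write $c\preceq d$ if there are uniformly computable budgets $\mu_m$, each catching $c$, with $\|\mu_m\|\le^\times d(m)$.

This relation is unaffected by changing either gauge within a constant factor.

Moving mass to later positions preserves the norm and preserves catching. We may therefore specify a budget by uniformly left-c.e. masses: each increment is placed, when discovered, at a fresh position beyond the intended one. In particular, we may form effective infinite sums of budgets whose norms are summable.

The first part of the next lemma is essentially due to Kučera and Slaman [6].

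**Lemma 1.**

(a) *Every budget $\mu$ satisfies $\mu[n]\le^\times\tau(n)$. In particular, $2^{-n}\le^\times\tau(n)$.*

(b) *No gauge is caught by every member of a uniformly computable sequence of budgets $\mu_i$ with $\|\mu_i\|\le^\times2^{-i}$.*

*Proof.* (a) Given $k$, put $t_0=0$ and $t_1=1$. Let $t_{i+1}$ be the least $t>t_i$ with $\Omega_t-\Omega_{t_i}>2^{-k}\mu[t_{i-1},t_i)$. If this search fails, then $\Omega$ lies in the interval
$$\bigl(\Omega_{t_i},\ \Omega_{t_i}+2^{1-k}\mu[t_{i-1},t_i)\bigr).$$
As $i$ varies, these intervals are enumerable uniformly in $k$ and have total length at most $2^{1-k}\|\mu\|$. Since $\Omega$ is random, for some $k$ all the $t_i$ exist. Then for $t_{i-1}\le n<t_i$ we have $\tau(n)\ge\tau(t_i)\ge2^{-k}\mu[n]$.

(b) Otherwise the budget $\nu=\sum_i i\mu_i$ would have $\sup_n\nu[n]/\tau(n)=\infty$. ∎

## 3. Covering lemmas

Fix a gauge $c$. After changing it within a constant factor, we may assume that $c(0)<1$ and that $c(n)=\sup_s c(n,s)$, where the computable rationals $c(n,s)$, for $n\le s$, satisfy:

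* $c(n,s)$ is monotone under inclusion of the integer intervals $[n,s]$;
* $c(n,s)\ge\eta(\Omega_s-\Omega_n)$ for a fixed $\eta>0$.

Indeed, from nonnegative increasing approximations $c_s(n)$, take $\eta\bigl(\max_{n\le j\le s}c_s(j)+\Omega_s-\Omega_n\bigr)$ with $\eta$ a small rational. Write $c(I)=c(n,s)$ when $I=[n,s]$.

For a finite set $H$ of finite intervals, let $c^*(H)$ be the least value of $\sum_i c(I_i)$ over finite lists of finite intervals such that each member of $H$ is contained in some $I_i$. This value is computable from $H$. For infinite $H$, take the supremum over its finite subsets. The function $c^*$ is monotone and countably subadditive.

A *net* is a c.e. set of nonempty finite intervals that is closed under nonempty subintervals. It *has a tail* if, for some $n$, it contains $[n,s]$ for all $s\ge n$.

### Blocks

We define *cuts* by recursion. The number $0$ is a $k$-cut for every $k$. For $t>0$, let $p_j(t)$ be the greatest $j$-cut below $t$, and declare
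$$t\text{ is a }k\text{-cut}\iff c(p_j(t),t)\ge4^{-j}\ \text{ for all }j\ge k .$$
Since $c(p_j(t),t)\ge c(t-1,t)>0$, this is decidable, and each $t$ is a $k$-cut for all large $k$. Every $k$-cut is a $(k+1)$-cut. Moreover,
$$c(n)<4^{-k}\ \Longrightarrow\ \text{there is at most one }k\text{-cut}\ge n. \tag{1}$$

So the $k$-cuts are the first elements of finitely many intervals that partition $\mathbb N$. We call these the *$k$-blocks*. A block is named by its level and its first element. Blocks form a tree, in which the children of a $k$-block are the $(k+1)$-blocks inside it. The root is the unique $0$-block, $\mathbb N$.

Let $J_k=[a_k,\infty)$ be the last $k$-block. Then $a_k\to\infty$. If a block $Q$ is not last at its level, let $Q^+$ be the next block of that level.

Let $Q$ be a $k$-block with first element $a$. The definition of cuts gives
$$t\in Q,\quad t>a,\quad t\text{ a }(k+1)\text{-cut}\ \Longrightarrow\ c(a,t)<4^{-k}. \tag{2}$$
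The *head* of $Q$ is $\{t\in Q:c(a,t)<4^{-k}\}$. Let $N(Q)$ be the net of finite intervals contained in the head of $Q$ or in the head of a descendant of $Q$. It is c.e. uniformly in $Q$.

**Lemma 2.** *Every $k$-block $Q$ satisfies $c^*(N(Q))\le2\cdot4^{-k}$. Each $N(J_k)$ has a tail.*

*Proof.* By (2), all children of a block except the last lie in its head. Let $Q_0=Q$, and let $Q_{i+1}$ be the last child of $Q_i$. Every member of $N(Q)$ then lies in the head of some $Q_i$. Hence $c^*(N(Q))\le\sum_i4^{-k-i}$.

Suppose $N(J_k)$ has no tail. Then for every $j\ge k$ there is $t\ge a_j$ with $c(a_j,t)\ge4^{-j}$. Given $a_j$, we can search for such a $t$. By (2), $a_{j+1}$ is the greatest $(j+1)$-cut that is at most $t$. So the sequence $(a_j)_{j\ge k}$ is computable.

Again by (2), $\Omega_{a_{j+1}}-\Omega_{a_j}\le4^{-j}/\eta$. Since $a_j\to\infty$, this makes $\Omega$ computable, a contradiction. ∎

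**Lemma 3 (budgets to nets).** *From a budget $\mu$ we can effectively obtain a net $H$ with $c^*(H)\le64\|\mu\|$. The net has a tail if $\mu$ catches $c$, and also if $\mu[a_k]\ge4^{-k}$ for some $k$.*

*Proof.* Call a $k$-block *full* if its $\mu$-mass exceeds $4^{-k}/16$. This is a c.e. condition. Let $H$ be the union, over all full $Q$, of $N(Q)$ and, when $Q^+$ exists, $N(Q^+)$.

Consider the full blocks $P$ with no full proper ancestor. They are pairwise disjoint, so $\sum_P4^{-\mathrm{level}(P)}\le16\|\mu\|$. Every full $Q$ equals or descends from such a $P$, and then $Q^+$ equals or descends from $P$ or $P^+$. Lemma 2 now gives the bound on $c^*(H)$.

If $\mu[a_k]\ge4^{-k}$, then $J_k$ is full. If instead $\mu[n]\ge c(n)$, choose $k$ with $4^{-k-1}\le c(n)<4^{-k}$. By (1), $[n,\infty)$ meets at most two $k$-blocks, and one of them has mass at least $4^{-k}/8$. So $J_k$ is full or immediately follows a full block. In every case $N(J_k)\subseteq H$. ∎

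**Lemma 4 (nets to budgets).** *From a net $H$ with $c^*(H)<\infty$ we can effectively obtain a budget $\mu$ with $\|\mu\|\le c^*(H)$ that catches $c$ if $H$ has a tail.*

*Proof.* Enumerate $H$ with at most one interval per stage, and with $[n,t]$ appearing at a stage $s\ge t$. If $[n,t]$ appears at stage $s$, put
$$\mu(s)=\max\Bigl(0,\ \min_{k\le n}\bigl(c(k,t)-\mu[k,s)\bigr)\Bigr).$$
If nothing appears, put $\mu(s)=0$.

Take finitely many stages with positive mass, and a list $(I_i)$ covering their intervals. Assign each of these stages to some $I_i$ containing its interval. Suppose $s$, with interval $[n,t]$, is the last stage assigned to $I_i=[a,b]$. Since $a\le n$ and $\mu(s)>0$,
$$\mu[a,s+1)\le c(a,t)\le c(I_i).$$
All stages assigned to $I_i$ lie in $[a,s]$. Summing over $i$ gives $\|\mu\|\le c^*(H)$.

Suppose $H$ has a tail starting at $n$. For each $t\ge n$ there is $k\le n$ with $\mu[k]\ge c(k,t)$. Some $k$ works for infinitely many $t$, and for this $k$ we have $\mu[k]\ge c(k)$. ∎

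**Lemma 5 (substitution).** *Let $(V_n)$ be a decreasing, uniformly c.e. sequence of either open sets, with size measured by $\lambda$, or nets, with size measured by $h^*$ for a gauge $h$. Suppose $\operatorname{size}(V_n)\le^\times c(n)$.*

*There is a constant $L$ such that from any net $H$ we can effectively obtain a c.e. object $U$ of the same kind as the $V_n$, with $\operatorname{size}(U)\le Lc^*(H)$. If $H$ has a tail, then $U$ contains some $V_n$.*

*Proof.* Choose an integer $L$ with $\operatorname{size}(V_n)<Lc(n)$ for all $n$. Let $V_n[r]$ consist of what is enumerated into any of $V_n,\dots,V_r$ within $r$ steps. It is empty if $r=0$ or $r<n$.

Let $r(s)$ be the greatest $r\le s$ such that $\operatorname{size}(V_n[r])\le Lc(n,s)$ for all $n\le r$. This function is computable, nondecreasing and unbounded.

For $I=[n,s]$ put $V_I=V_n[r(s)]$. Then $V_I$ is monotone in $I$ and has size at most $Lc(I)$, and $\bigcup_sV_{[n,s]}=V_n$. Take $U=\bigcup_{I\in H}V_I$. In the case of nets, close $U$ under subintervals, which does not change its size. ∎

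**Corollary 6.** *If $c\preceq d$, then $F(c)\subseteq F(d)$.*

*Proof.* Let $(\mu_m)$ witness $c\preceq d$, and let $(V_n)$ be a $c$-test. Lemmas 3 and 5 give uniformly c.e. open sets $U_m\supseteq\bigcap_nV_n$ with $\lambda(U_m)\le^\times d(m)$. The sets $U_0\cap\dots\cap U_m$ form a $d$-test. ∎

**Corollary 7.** *If $h\preceq c$, there are an integer $L$ and an effective operation $T$ on budgets such that $\|T\mu\|\le L\|\mu\|$, and $T\mu$ catches $h$ whenever $\mu$ catches $c$.*

*Proof.* Lemma 3 for $h$ gives uniformly c.e. nets $G_n$ with tails and with $h^*(G_n)\le^\times c(n)$. The nets $G_0\cap\dots\cap G_n$ also have tails, so we may assume the sequence decreases. Given $\mu$, apply Lemma 3 for $c$, then Lemma 5 with $(G_n)$, then Lemma 4 for $h$. ∎

## 4. One random set for each gauge

**Theorem 8.** *For every gauge $c$ there is a $\Delta^0_2$ set $X_c\in F(c)$ such that, for every gauge $d$,*
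$$c\preceq d\iff F(c)\subseteq F(d)\iff X_c\in F(d).$$

*Proof.* We use the blocks for $c$. Effectively list all decreasing sequences $(U^e_m)_m$ of uniformly c.e. open sets. Choose clopen approximations $U^e_{m,t}$ that increase in $t$, decrease in $m$, and are empty unless $e,m<t$. Put $\delta_e=2^{-e-2}$, so that $\sum_e\delta_e=1/2$.

*Construction.* To each $k$-block $Q$ we computably assign a clopen set $S_Q$ of measure $4^{-k}$, all of whose members have the same first $k$ bits. The root receives $2^{\mathbb N}$.

Let $Q$ be a child of the $k$-block $P$, and let $t=\min Q$. Remove from $S_P$ every set $U^e_{m,t}$ such that
$$\lambda(U^e_{m,t}\cap S_P)\le\delta_e\lambda(S_P).$$
For fixed $e$ these sets are nested, so at least half of $S_P$ remains. On at least half of the remainder, bit $k$ is constant. Choose $S_Q$ inside that part.

Put $S_k=S_{J_k}$. These sets decrease to a single point $X=X_c$. The sequence $(a_k)$ is $\emptyset'$-computable, so $X$ is $\Delta^0_2$.

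*$X$ fails a $c$-test.* For each $k$ with $4^{-k-2}<c(n)$, let $Q$ be the $k$-block containing $n$. Enumerate $S_Q$ into $V_n$, and also $S_{Q^+}$ if $Q^+$ exists. The sets $V_n$ are uniformly c.e., and summing a geometric series gives $\lambda(V_n)\le^\times c(n)$.

For the $k$ with $4^{-k-1}\le c(n)<4^{-k}$, statement (1) shows that $J_k$ is $Q$ or $Q^+$. So $X\in V_n$. Taking finite intersections makes the sequence decreasing.

*Claim. For each $e$ there are uniformly computable budgets $\nu_m$ with $\|\nu_m\|\le^\times\lambda(U^e_m)$ such that $\nu_m$ catches $c$ whenever $X\in U^e_m$.*

Put $\mu_m(t)=\lambda(U^e_{m,t+1}\setminus U^e_{m,t})/\delta_e$, and obtain $\nu_m$ from $\mu_m$ by Lemmas 3 and 4.

Suppose $X\in U^e_m$. Then $S_k\subseteq U^e_m$ for large $k$, so there is a least $k$ with
$$\lambda(U^e_m\cap S_k)>\delta_e4^{-k}.$$
The set $S_k$ is disjoint from $U^e_{m,a_k}$. For $k=0$, this holds because $U^e_{m,0}$ is empty. For $k>0$, minimality of $k$ shows that $U^e_{m,a_k}$ was removed from $S_{k-1}$ when $S_k$ was chosen. Hence $\mu_m[a_k]>4^{-k}$, and so $\nu_m$ catches $c$. This proves the claim.

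If $X$ failed a Martin-Löf test, the claim would contradict Lemma 1(b). So $X\in F(c)$. If $X$ fails a $d$-test, the claim gives $c\preceq d$. Corollary 6 completes the cycle of implications. ∎

In particular, $\preceq$ is a preorder. The next lemma is our tool for proving strict inequalities.

**Lemma 9.** *Let $c,c',d$ be gauges with $c'(n)/c(n)\to\infty$.*

(a) *$c'\not\preceq c$.*

(b) *If $\min(d,c')\preceq c$, then $d\preceq c$.*

*Proof.* We prove (b) first. Put $h=\min(d,c')$ and take $T,L$ from Corollary 7. Choose $N$ such that $c'(n)\ge2Lc(n)$ for $n\ge N$. It suffices to give budgets for those $m$ with $Lc(m)<h(N)$, since this omits only finitely many $m$.

Let $\mu_0$ place mass $c(m)$ at position $m$, so that it catches $c$. Put $\mu_{i+1}=T\mu_i/(2L)$. Then $\|\mu_i\|\le2^{-i}c(m)$.

Suppose $\mu_i$ catches $c$. Then $(T\mu_i)[n]\ge h(n)$ for some $n$, and $n>N$ because $\|T\mu_i\|<h(N)$. So either $T\mu_i$ catches $d$, or $(T\mu_i)[n]\ge c'(n)\ge2Lc(n)$. In the latter case $\mu_{i+1}$ catches $c$.

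By Lemma 1(b), not all the $\mu_i$ catch $c$. Hence $\sum_iT\mu_i$ catches $d$. This budget is obtained uniformly in $m$ and has norm at most $2Lc(m)$. Thus $d\preceq c$.

For (a), suppose $c'\preceq c$ and run the same argument with $h=c'$. Now every $\mu_i$ catches $c$, contradicting Lemma 1(b). ∎

**Corollary 10.** *For a gauge $c$, we have $F(c)=F(\tau)$ if and only if $\liminf_n c(n)/\tau(n)<\infty$.*

*Proof.* We always have $F(\tau)\subseteq F(c)$. Suppose $c(n)\le L\tau(n)$ infinitely often, with $L$ an integer. Put $\mu_m(t)=L(\Omega_{t+1}-\Omega_t)$ for $t\ge m$, and $\mu_m(t)=0$ otherwise. These budgets witness $c\preceq\tau$. If instead $c/\tau\to\infty$, apply Lemma 9(a) and Theorem 8. ∎

## 5. Gauges and K-trivial sets

It is shown in [5] that, for $K$-trivial $A$, the class $R(A)$ is described by some cost function. We need the following explicit form.

**Lemma 11.** *Let $A$ be a noncomputable $K$-trivial set. There is a gauge $g_A$, equal to $M(A{\restriction}n)$ within a constant factor, such that $R(A)=F(g_A)$.*

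*Proof.* By (K1), choose a c.e. $K$-trivial $C\ge_TA$. The modulus lemma gives a computable approximation $(A_t)$ of $A$ and a $C$-computable sequence $0=n_0<n_1<\cdots$ such that $A_t{\restriction}n_j=A{\restriction}n_j$ for all $t\ge n_{j+1}$. Put
$$V_n=\bigcup_{t\ge n}\{Y:\Upsilon^Y\text{ extends }A_t{\restriction}n\},\qquad g_A(n)=\lambda(V_n).$$
The $V_n$ are decreasing and uniformly c.e., and $g_A(n)\ge M(A{\restriction}n)$.

Let $D_j$ be the class of $Y$ such that $\Upsilon^Y$ disagrees with $A$, and first does so at a position in $[n_j,n_{j+2})$. The reals $\lambda(D_j)$ are uniformly left-c.e. in $C$ and sum to at most $2$. The coding theorem relative to $C$, lowness of $C$ for $K$, and $K$-triviality of $A$ give
$$\lambda(D_j)\le^\times2^{-K^C(n_{j+2})}\le^\times2^{-K(n_{j+2})}\le^\times2^{-K(A\restriction n_{j+2})}\le^\times M(A{\restriction}n_{j+2}).$$
For $n_{j+1}\le n<n_{j+2}$ we have $g_A(n)\le M(A{\restriction}n)+\lambda(D_j)$. Hence $g_A(n)\le^\times M(A{\restriction}n)$, and in particular $g_A(n)\to0$. Also,
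$$\tau(n)\le^\times\sum_{t\ge n}2^{-K(t)}\le^\times\sum_{t\ge n}2^{-K(A\restriction t)}\le^\times M(A{\restriction}n),$$
where the last step holds because distinct prefix-free descriptions give disjoint cylinders. So $g_A$ is a gauge.

If $\Phi_e^Y=A$, then $Y$ fails the $g_A$-test with components $\{Z:0^e1Z\in V_n\}$.

Conversely, suppose a random $Y$ fails a test $(O_n)$ with $\lambda(O_n)<LM(A{\restriction}n)$ for an integer $L$. Let $G_\sigma$ be the union of those finite-stage approximations to $O_{|\sigma|}$ whose measure is less than $LM(\sigma)$. These sets are uniformly c.e., $\lambda(G_\sigma)\le LM(\sigma)$, and $G_{A\restriction n}=O_n$.

The strings $\sigma_k=(A{\restriction}k)^\frown(1-A(k))$ are pairwise incomparable, so $\sum_k\lambda(G_{\sigma_k})\le L$. By (K1), $Y$ is random relative to $A$, so it lies in only finitely many $G_{\sigma_k}$. Thus for large $k$, the oracle $Y$ computes $A(k)$ from $A{\restriction}k$ by searching for a bit $i$ with $Y\in G_{(A\restriction k)^\frown i}$. ∎

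**Proof of Theorem A.** For noncomputable $A$ and $B$, apply Lemma 11 and Theorem 8, with $X_A=X_{g_A}$.

If $B$ is computable, then $M(B{\restriction}m)$ is bounded away from $0$, and both sides of the equivalence hold. If $A$ is computable and $B$ is not, both sides fail. ∎

We next realise every gauge by a c.e. set. The basic action comes from the smart-set constructions in [2, 5]. We include the details because we need uniformity, and also a version in which only some numbers are allowed to act.

Given a gauge $c$, replace it by $c+\tau+2^{-n}$, which is within a constant factor of $c$. Take a monotone rational approximation with $c(n,s)\ge\Omega_s-\Omega_n+2^{-n}$ for $n\le s$. Let $\Upsilon_s^Y$ be the output after $s$ steps, of length at most $s$. While enumerating a set $A$, define the clopen sets
$$E_s=\{Y:\Upsilon_s^Y(k)=0\text{ for some }k\in A_s\},$$
and let $E=\bigcup_sE_s$. A number $n\le s$ *wants to act* at stage $s+1$ if
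$$\lambda\bigl(\{Y:\Upsilon^Y_s\text{ extends }A_s{\restriction}2^{n+1}\}\setminus E_s\bigr)>c(n,s+1). \tag{3}$$
It *acts* by enumerating a new element of $[2^n,2^{n+1})$ into $A$.

**Lemma 12.** *Suppose $A$ is enumerated only by such actions, with at most one per stage. Then each $n$ acts fewer than $2^n$ times, the enumeration obeys $c$, and $A$ is $K$-trivial. There is a constant $L$ such that*
$$M(A{\restriction}2^{n+1})\le Lc(n)$$
*for every $n$ that, at infinitely many stages, does not want to act.*

*Proof.* An action by $n$ puts the class in (3) into $E_{s+1}$. So it increases $\lambda(E_s)$ by more than $c(n,s+1)\ge2^{-n}$. This bounds the number of actions, and shows that a new element is always available. It also bounds the total cost by $1$. By (K2), $A$ is $K$-trivial.

If (3) fails infinitely often, then in the limit
$$\lambda\bigl(\{Y:\Upsilon^Y\text{ extends }A{\restriction}2^{n+1}\}\setminus E\bigr)\le c(n).$$
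Every oracle in $E_n$ makes an error below $n$. Therefore $M(A{\restriction}2^{n+1})\le c(n)+\lambda(E\setminus E_n)$. Finally, $\lambda(E\setminus E_n)\le^\times\tau(n)$ by Lemma 1(a). ∎

**Corollary 13** (cf. [5]). *From a gauge $c$ we can effectively obtain a noncomputable c.e. $K$-trivial set $A$ with $R(A)=F(c)$.*

*Proof.* At each stage, let the least number that wants to act do so. By induction, each $n$ wants to act only finitely often. So $M(A{\restriction}2^{n+1})\le^\times c(n)$, and $A$ is noncomputable.

If $(V_n)$ is a $g_A$-test, then $(V_{2^{n+1}})$ is a $c$-test. Hence $R(A)\subseteq F(c)$. The reverse inclusion is (K3). ∎

Thus the nonzero $K$-trivial ML-degrees are anti-isomorphic to the equivalence classes of gauges under $\preceq$. In particular, a $K$-trivial $A$ is smart exactly when $R(A)=F(\tau)$.

## 6. Smart sets and exact complexity

**Proof of Theorem D.** Part 1 follows from Lemma 11 and Corollary 10. For computable $A$, both of its conditions fail.

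For part 2, we may assume that $A$ and $B$ are noncomputable. Then $R(A\oplus B)=F(\min(g_A,g_B))$. If $\min(g_A,g_B)/\tau$ has finite lower limit, so does one of $g_A/\tau$ and $g_B/\tau$. Apply Corollary 10.

For part 3, we combine Lemma 12, for the gauge $\tau$, with the Lachlan–Yates minimal pair method. We enumerate sets $A^0$ and $A^1$, each with its own error sets $E_s$. List all pairs of functionals as $(\Gamma_e,\Delta_e)$. Let $\ell(e,s)$ be the length of agreement of $\Gamma_e^{A^0}$ and $\Delta_e^{A^1}$ at stage $s$, with uses bounded by $s$.

*Construction.* At stage $s+1$, define a binary string $\pi_s$ of length $s$ as follows. Given $\alpha=\pi_s{\restriction}e$, put $\pi_s(e)=0$ if $\ell(e,s)>\ell(e,t)$ for all $t<s$ with $\alpha\subseteq\pi_t$. Otherwise put $\pi_s(e)=1$.

Binary strings may hold numbers, called followers. Cancel the followers of all strings lexicographically to the right of $\pi_s$. Then attend to the shortest $\alpha\subseteq\pi_s$ that either has no follower, or has a follower that wants to act for $A^{|\alpha|\bmod2}$. In the first case give $\alpha$ the follower $s+1$. In the second case let its follower act for that set.

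*Both sets are smart.* Let $\pi$ be the leftmost path whose initial segments are all visited infinitely often. By induction and Lemma 12, each $\alpha\subset\pi$ gets a permanent follower and receives attention only finitely often. At all sufficiently late visits to $\alpha$, its follower does not want to act.

So each $A^i$ is $K$-trivial and satisfies $M(A^i{\restriction}2^{n+1})\le L\tau(n)$ for some $L$ and infinitely many $n$. Apply Lemma 1(a) to the budget with mass $\Omega_{t+1}-\Omega_t$ at position $2^{t+1}$. This gives $\tau(n)\le^\times\tau(2^{n+1})$. By part 1, both sets are smart, and in particular noncomputable.

*They form a minimal pair.* Suppose $\Gamma_e^{A^0}=\Delta_e^{A^1}$ is total. Put $\beta=\pi{\restriction}e$, so that $\beta0\subset\pi$. Go beyond the stages at which $\pi_s$ is to the left of $\beta0$ or an initial segment of $\beta$ receives attention.

Let $s<s'$ be consecutive visits to $\beta0$. Any string that acts at a stage $t+1$ with $s<t<s'$ is to the right of $\beta0$, so its follower exceeds $s$. Thus at most one number $\le s$ enters either set during stages $s+1,\dots,s'$.

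For each $x<\ell(e,s)$, one of the two computations therefore survives until $s'$, when they agree again. Their common value at these visits never changes, so the function is computable. ∎

**Proof of Theorem B.** *Upper bound.* By doubling the array in Theorem A, we may make its second inequality strict. For sets given by computable approximations, all the reals in that theorem are uniformly $\emptyset'$-computable. So the assertion that a given index defines a total array satisfying both conditions, with a given constant, is $\Pi^0_3$.

Hence the criterion is $\Sigma^0_4$. The $K$-triviality of $W_i$ is $\Sigma^0_3$, and smartness is expressed by comparison with one fixed smart c.e. set.

*Hardness.* It suffices to treat smartness. Let $S$ be $\Sigma^0_4$, and choose a computable $f$ with
$$z\in S\iff\exists e\,\forall k\ \bigl(W_{f(z,e,k)}\text{ is finite}\bigr).$$

Fix $z$ and $e$, and enumerate these sets jointly, with at most one element per stage. Call a stage *$k$-active* if $W_{f(z,e,k)}$ receives an element. Give a $k$-active stage the value $2^{-r}$, where $r$ is the last earlier stage that is $k'$-active for some $k'<k$, or $r=0$ if there is none. Let $\kappa_e(n)$ be the supremum of the values of active stages $s\ge n$, with $\sup\emptyset=0$.

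If some $W_{f(z,e,k)}$ is infinite, then for the least such $k$ the values of the $k$-active stages stabilise. So $\inf_n\kappa_e(n)>0$.

Suppose instead that all these sets are finite. If there are only finitely many active stages, then $\kappa_e$ is eventually $0$. Otherwise, for large $k$, let $r_k$ be the last stage that is $k'$-active for some $k'\le k$. Then $r_k\to\infty$ and
$$\kappa_e(r_k+1)\le2^{-r_k}\le^\times\tau(r_k+1).$$
In either case $\liminf_n\kappa_e(n)/\tau(n)<\infty$.

Now define, uniformly in $z$, the gauge
$$c_z(n)=\min\Bigl(\sqrt{\tau(n)},\ \min_{e\le n}\bigl(2^e\tau(n)+\kappa_e(n)\bigr)\Bigr).$$
If $z\in S$, then $\liminf c_z/\tau<\infty$. If $z\notin S$, every $\kappa_e$ is bounded away from $0$, so $c_z/\tau\to\infty$. By Corollaries 10 and 13, we effectively obtain a c.e. $K$-trivial set that is smart exactly when $z\in S$. ∎

## 7. Density

Given $d\not\preceq c$, we will enlarge $c$ by a factor tending to infinity while preserving this non-reduction. The next lemma deals with one potential reduction.

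**Lemma 14.** *Let $c,d$ be gauges with $c/\tau\to\infty$. From uniformly computable budgets $(\mu_a)_{a\in\mathbb N}$ we can effectively obtain a nonincreasing, uniformly left-c.e. sequence $\kappa(n)\in[0,1]$ such that:*

(a) *if some $2\mu_a$ does not catch $d$, then $\inf_n\kappa(n)>0$;*

(b) *if every $\mu_a$ catches $d$, then $\min(d,c+\kappa)\preceq c$.*

*Proof.* Consider triples $(a,n,p)$, where $p=2^{-j}$ for some $j\le n$. Call $a$ the *index* and $n$ the *position* of the triple. The triple is *admissible* if both of the following hold for all $k\le n$:
$$2\mu_a[k,n)<d(k), \tag{4}$$
$$\mu_a[k,n)<c(k)\quad\text{or}\quad p<c(k). \tag{5}$$
Admissibility is c.e. Enumerate the admissible triples without repetition, at most one per stage, with each appearing at a stage greater than its position.

Put $w_a(s)=2^{-a-r}$, where $r$ is the last stage before $s$ at which a triple of index less than $a$ appeared, or $r=0$ if there is none. This is nonincreasing in $a$ and in $s$. A triple $(a,n,p)$ that appears at stage $s$ has *value* $\min(p,w_a(s))$. Let $\kappa(m)$ be the supremum of the values of triples with position at least $m$, with $\sup\emptyset=0$.

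*Proof of (a).* By hypothesis, some $a$ satisfies (4) for all pairs $k\le n$. Take the least such $a$. For each smaller index, (4) fails at all large positions, so there are only finitely many admissible triples of that index. Hence $w_a(s)$ stabilises at some $w>0$.

By Lemma 1(a) and $c/\tau\to\infty$, there is $N$ with $\mu_a[k]<c(k)$ for all $k\ge N$. Fix $p=2^{-j}<c(N)$. Then $(a,n,p)$ is admissible for all $n\ge j$. So $\kappa(m)\ge\min(p,w)$ for every $m$.

*Proof of (b).* Put $\nu(s)=w_{a+1}(s)$ if a triple of index $a$ appears at stage $s$, and $\nu(s)=0$ if none appears. Each pair $(a,r)$ contributes $2^{-a-1-r}$ at most once, so $\nu$ is a budget. By Lemma 1(a), fix an integer $L$ such that
$$\nu[m]+2^{-m}+c(m)\le Lc(m)\quad\text{for all }m.$$

*Claim. If $q\ge Lc(m)$, then all triples with position at least $m$ and value greater than $q$ have the same index.*

Suppose two such triples, of indices $a$ and $b$, appear at stages $s$ and $s'$ respectively, where $m<s<s'$. If $b>a$, then $w_b(s')\le2^{-s}\le q$, a contradiction.

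If $b<a$, let $s''$ be the first stage after $s$ at which a triple of some index $b'<a$ appears. Then
$$\nu(s'')=w_{b'+1}(s'')\ge w_a(s'')=w_a(s)>q.$$
This contradicts $\nu[m]\le q$, and proves the claim.

For each $m$ and each rational $q>0$, define a budget $\beta_{m,q}$ as follows.

1. Place mass $2q$ at position $m$.
2. Wait for a triple $(a,n,p)$ with $n\ge m$ and value greater than $q$, and use the first that appears. For $t=n,n+1,\dots$, add mass $2\mu_a(t)$ at position $t$, for as long as $\mu_a[n,t+1)\le q$.
3. If $\mu_a[n,t)>q$ for some $t$, add mass $2q$ at the least such $t$ and stop.

Then $\|\beta_{m,q}\|\le6q$. We show that $\beta_{m,q}$ catches $\min(d,c+\kappa)$ whenever $q\ge Lc(m)$.

* *No triple appears in step 2.* Then $c(m)+\kappa(m)\le2q$, so step 1 suffices.

* *A triple appears and $\mu_a[n]\le q$.* Then step 2 copies all of $2\mu_a$ from position $n$ onward. Choose $k$ with $\mu_a[k]\ge d(k)$. If $k\ge n$, the copy catches $d$ at $k$. If $k<n$, then (4) gives $2\mu_a[n]>d(k)\ge d(n)$, so the copy catches $d$ at $n$.

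* *Step 3 occurs at $t$.* Any admissible triple $(a,n',p')$ with $n'\ge t$ has $\mu_a[n,n')>q\ge c(n)$. By (5) with $k=n$, it has $p'<c(n)\le q$. By the claim, triples of other indices with position at least $t$ also have value at most $q$. So $c(t)+\kappa(t)\le2q$, and step 3 suffices.

Finally, let $\beta_m$ be the sum of the $\beta_{m,q}$ over all $q\in\{2^j:j\in\mathbb Z\}$ with $q<2Lc(m)$. This condition on $q$ is c.e., and $\|\beta_m\|\le24Lc(m)$. One of these $q$ is at least $Lc(m)$, so $\beta_m$ catches $\min(d,c+\kappa)$. ∎

**Proposition 15.** *Let $c,d$ be gauges with $d\not\preceq c$. Suppose that $c=\tau$ or $c/\tau\to\infty$. Then there is a gauge $c'$ with $c'/c\to\infty$ and $d\not\preceq c'$.*

*Proof.* If $c=\tau$, then $d/\tau\to\infty$ by Corollary 10. Take $c'=\sqrt{d\tau}$. Both $c'/\tau$ and $d/c'$ tend to infinity, and $d\not\preceq c'$ by Lemma 9(a).

Now suppose $c/\tau\to\infty$, and scale so that $c\le1$. Let $(f_j)$ be the standard list of uniformly left-c.e. sequences in $[0,1]$.

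From $j$ we can effectively list budgets $\mu^i_a$ with $\|\mu^i_a\|\le2^if_j(a)$ and with the following property. Whenever uniformly computable budgets $\nu_a$ satisfy $\|\nu_a\|\le^\times f_j(a)$, there is an $i$ such that every $\mu^i_a$ is obtained from $\nu_a$ by moving mass to later positions.

To obtain this list, enumerate all programs for nonnegative rational arrays, each infinitely often. For the $i$th program, wait until $\nu_a(0),\dots,\nu_a(t)$ have been computed and their sum is seen to be less than $2^if_j(a)$. Then release the mass $\nu_a(t)$ at a fresh position beyond $t$.

Let $\kappa_i$ be given by Lemma 14 for the sequence $(\mu^i_a)_a$, and put
$$c'(n)=\min\Bigl(\sqrt{c(n)},\ \min_{i\le n}\bigl(2^ic(n)+\kappa_i(n)\bigr)\Bigr).$$
For every $j$, this is a gauge with $c\le c'\le\sqrt c$, obtained effectively from $j$. By the recursion theorem, choose $j$ with $f_j=c'$.

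Suppose $d\preceq c'$. Then for some $i$, every $\mu^i_a$ catches $d$. Since $c'\le^\times c+\kappa_i$, Lemma 14(b) gives
$$F(d)=F(\min(d,c'))\subseteq F(\min(d,c+\kappa_i))\subseteq F(c).$$
By Theorem 8 this contradicts $d\not\preceq c$. Hence $d\not\preceq c'$.

It follows that for each $i$, some $2\mu^i_a$ fails to catch $d$. By Lemma 14(a), each $\kappa_i$ is bounded away from $0$.

Fix $l$. In the definition of $c'(n)$, the terms with $i\ge l$ are at least $2^lc(n)$. The finitely many other terms are also at least $2^lc(n)$ for large $n$. Therefore $c'/c\to\infty$. ∎

**Proof of Theorem C.** The set $A$ is noncomputable. Put $c=\tau$ if $A$ is smart, and $c=g_A$ otherwise. Then $R(A)=F(c)$, and in the second case $c/\tau\to\infty$ by Corollary 10.

If $B$ is computable, use Corollary 13 to choose $C$ with $R(C)=F(\sqrt c)$. This set is noncomputable, so $B<_{ML}C$. Lemma 9(a) and Theorem 8 give $C<_{ML}A$.

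Otherwise put $d=g_B$, so that $F(c)\subsetneq F(d)$. Take $c'$ from Proposition 15 and put $h=\min(d,c')$. Then
$$F(c)\subseteq F(h)=F(d)\cap F(c')\subseteq F(d).$$
By Theorem 8, the second inclusion is strict because $d\not\preceq c'$. The first is also strict, since $h\preceq c$ would imply $d\preceq c$ by Lemma 9(b).

Corollary 13 gives a c.e. $K$-trivial $C$ with $R(C)=F(h)$. Then $B<_{ML}C<_{ML}A$. ∎

## References

1. L. Bienvenu, A. R. Day, N. Greenberg, A. Kučera, J. S. Miller, A. Nies and D. Turetsky, *Computing K-trivial sets by incomplete random sets*, Bull. Symb. Log. 20 (2014). arXiv:1305.5514.
2. L. Bienvenu, N. Greenberg, A. Kučera, A. Nies and D. Turetsky, *Coherent randomness tests and computing the K-trivial sets*, J. Eur. Math. Soc. 18 (2016).
3. A. R. Day and J. S. Miller, *Density, forcing, and the covering problem*, Math. Res. Lett. 22 (2015). arXiv:1304.2789.
4. N. Greenberg, J. S. Miller and A. Nies, *Computing from projections of random points*, J. Math. Log. 20 (2020). arXiv:1707.00256.
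5. N. Greenberg, J. S. Miller, A. Nies and D. Turetsky, *Martin-Löf reducibility and cost functions*, Israel J. Math. (2024). arXiv:1707.00258.
6. A. Kučera and T. A. Slaman, *Randomness and recursive enumerability*, SIAM J. Comput. 31 (2001).
7. A. Nies, *Lowness properties and randomness*, Adv. Math. 197 (2005).
8. A. Nies, *Computability and Randomness*, Oxford University Press, 2009.
9. A. Nies, *Calculus of cost functions*, in *The Incomputable*, Springer, 2017. arXiv:1703.01577.
10. A. Nies (ed.), *Logic Blog 2017*, §1.4. arXiv:1804.05331.
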